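\documentclass[twoside, centertags]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pp}{\mathfrak{p}}
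\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Lefschetz numbers and the $A$-theory transfer]{Lefschetz numbers and the transfer in the algebraic $K$-theory of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\colon E\to B$ be a fibration with homotopy finite fibers over an arbitrary base. We show that the $A$-theory transfer followed by the projection is a locally finite operator on the homotopy groups of $A(B)$, whose eigenvalues are Lefschetz numbers of the monodromy. This yields a sharp splitting theorem for $A$-theory and for Whitehead spectra. For many fibrations, including all oriented surface bundles, we show that the transfer is rationally injective after every base change if and only if every monodromy map has non-zero Nielsen number.
\end{abstract}

\maketitle

\section{Introduction}

Most applications of the Becker--Gottlieb transfer of a fibration $F\to E\xrightarrow{p}B$ rest on one formula: in homology, the transfer followed by $p_*$ is multiplication by $\chi(F)$ \cite{BG}. In this paper we find the counterpart of this formula in the algebraic $K$-theory of spaces, and use it to study when the $A$-theory transfer is injective. We begin with some context.

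\medskip

\noindent Waldhausen's spectrum $A(X)$ has a natural splitting
\begin{equation}\label{splitting}
A(X)\simeq \Sigma^\infty X_+\vee \Wh(X),
\end{equation}
where $\Wh(X)$ is the smooth Whitehead spectrum. For a compact smooth manifold $X$, the space $\Omega^{\infty+1}\Wh(X)$ is the stable $h$-cobordism space of $X$ \cite{Wa2, WJR}. A fibration $p\colon E\to B$ with homotopy finite fiber $F$ has a transfer map $p^*\colon A(B)\to A(E)$. With respect to \eqref{splitting} this is a $2\times 2$ matrix, and the following is known about three of its entries.
\begin{itemize}
\item[(A)] The entry $\Sigma^\infty B_+\to\Sigma^\infty E_+$ is the Becker--Gottlieb transfer (Lind--Malkiewich \cite{LM}).
\item[(B)] The entry $\Sigma^\infty B_+\to \Wh(E)$ is a higher torsion invariant of $p$. It vanishes for smooth bundles (Dwyer--Weiss--Williams \cite{DWW}).
\item[(C)] Raptis \cite{Ra} asked whether the entry $\Wh(B)\to\Sigma^\infty E_+$ vanishes, and derived a weak form of this from the composition law for Becker--Gottlieb transfers. That law has since been disproved (Lehner--Malkiewich--Naef \cite{LMN}, Naef--Stoll \cite{NS}), so this entry is non-zero in general.
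\end{itemize}
The fourth entry, $w_p\colon \Wh(B)\to\Wh(E)$, is the one which relates the $h$-cobordisms of $B$ to those of $E$. We ask how much information $p^*$ and $w_p$ retain, and in particular:
\begin{equation}\label{question}\tag{$\ast$}
\text{What are the operators } T=p_*\circ p^* \text{ and } T_{\Wh}=p_*\circ w_p\,?
\end{equation}

Let $B$ be path-connected with fundamental group $\pi$. On $K_0(\ZZ\pi)$ and $K_1(\ZZ\pi)$ the answer is classical: $T$ is multiplication by $\sum(-1)^i[H_i(F;\ZZ)]$ in the Swan ring of $\pi$ (see Pedersen--Taylor \cite{PT} and L\"uck \cite{Lu}). In higher degrees, $T$ is defined by the whole parametrized spectrum $\Sigma^\infty F_+$, and $A(B)$ depends on the whole homotopy type of $B$. A geometric transfer for concordance spaces was studied by Burghelea--Lashof \cite{BL}. For simply connected $B$, Lind--Malkiewich showed that the analogue of $T$ on the cohomology of the free loop space is multiplication by $\chi(F)$ \cite[Proposition 1.8]{LM}. Naef--Stoll \cite{NS2} gave rational models for the free loop transfer.

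\medskip

Our results hold in all degrees. For $g\in\pi$, let $L(g)\in\ZZ$ be the Lefschetz number of the monodromy $F\to F$ along $g$, so that $L(1)=\chi(F)$. The main result (Theorem \ref{main}) is the following.
\begin{quote}
\emph{For every $x\in\pi_nA(B)$ there are $g_1,\dots,g_r\in\pi$ such that}
$$(T-L(g_1))\cdots(T-L(g_r))\,x=0.$$
\emph{The same holds for $T_{\Wh}$ on $\pi_n\Wh(B)$.}
\end{quote}
This is an integral statement, and it makes no assumption on $B$, on $\pi$ or on the monodromy. Every $L(g)$ does occur as an eigenvalue after base change to $B\times S^3$. It follows that, for a subring $\Lambda\subseteq\QQ$, the operator $T$ is a $\Lambda$-local equivalence after every base change \emph{if and only if} all $L(g)$ are units in $\Lambda$ (Theorem \ref{split}). In that case $A(B)$ and $\Wh(B)$ are $\Lambda$-locally retracts of $A(E)$ and $\Wh(E)$. We deduce descent theorems for $A$-theory and for manifold bundle structures (Corollaries \ref{descent} and \ref{bundles}).

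The transfer can be injective even when $T$ is not, and what decides this is a finer invariant of fixed point theory. Theorem \ref{nielsen} states that $p^*$ is rationally injective after every base change \emph{if and only if} every monodromy map has non-zero Nielsen number. This theorem has group-theoretic hypotheses. They are satisfied, over any base, when $F$ is connected with finite fundamental group and when $p$ is an oriented surface bundle.

All of these results come from a localization theorem (Theorem \ref{localization}) in the spirit of Segal's theorem for representation rings \cite{Se}. Its proof has three steps. First, trace methods reduce the theorem to a statement about $K(\ZZ\pi)$, because $T$ acts on the free loop space by pointwise multiplication with Lefschetz numbers. Second, although $\pi$ is arbitrary, it acts on $H_*(F;\ZZ)$ through a group which is linear over $\ZZ$ up to a finite kernel. The Farrell--Jones conjecture for $\mathrm{GL}_r(\ZZ)$ \cite{BLRR} therefore reduces us to finite-by-cyclic monodromy. Third, we treat that case by Weil reciprocity on the projective line and an analysis of the prime ideals of the Swan ring.

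\medskip

\noindent\textbf{Organization of the paper.} Section 2 describes the action of parametrized finite spectra on $A$-theory and on $\THH$. In Section 3 we prove the localization theorem for group rings. In Section 4 we extend it to $A$-theory and derive the main result and its consequences. Section 5 treats Nielsen numbers. Section 6 collects some remarks and the questions that we leave open.

\section{The action of the Swan ring}

\subsection{Recollections} We work with $\infty$-categories, so all colimits are homotopy colimits. The letter $K$ denotes non-connective $K$-theory. Throughout, $B$ is a path-connected space with base point $b$ and fundamental group $\pi$, and $p\colon E\to B$ is a fibration with homotopy finite fiber $F$.

Let $k$ be the sphere spectrum $\Sph$ or $\ZZ$. For a space $X$ we put
$$\C_k(X)=\Fun(X,\mathrm{Mod}_k)^{\omega},\qquad \D_k(X)=\Fun(X,\Perf(k)),$$
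and we omit $k$ when $k=\Sph$. If $X$ is path-connected, then $\C_k(X)\simeq\Perf(k[\Omega X])$. There is a natural map $A(X)\to K(\C(X))$ which is bijective on $\pi_n$ for $n\ge1$ and injective on $\pi_0$. It takes the covariant maps $f_*$ to those induced by left Kan extension $f_!$, and the transfer to the map induced by pullback (see \cite{LM}).

The pointwise tensor product makes $X\mapsto\C_k(X)$ a functor from spaces over $B$ to $\D_k(B)$-modules. In particular, the commutative ring $K_0(\D_k(B))$ acts on $K_*(\C_k(X))$; compare \cite{UW}. Let $V_p=p_!\Sph\in\D(B)$ be the parametrized spectrum with fiber $\Sigma^\infty F_+$. The projection formula $p_!p^*M\simeq V_p\otimes M$ shows that
\begin{equation}\label{projection}
Tx=[V_p]\cdot x .
\end{equation}
For a space $X$ over $B$, we write $p_X\colon E_X\to X$ for the pullback of $p$. We keep the notation $T$ and $T_{\Wh}$ for the associated operators. They are natural endomorphisms of the functors $A$ and $\Wh$ on spaces over $B$.

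\subsection{Characters} The \emph{character} of $V\in\D_k(B)$ is the function
$$\chi_V\colon\pi\to\ZZ,\qquad \chi_V(g)=\sum_i(-1)^i\,\tr\big(g\mid \pi_i(V_b\otimes_k\QQ)\big).$$
It is additive and multiplicative in $V$, and $\chi_{V_p}(g)=L(g)$. (A different convention for the monodromy replaces $g$ by $g^{-1}$, which affects none of our results.)

The \emph{Swan ring} of a group $\Gamma$ is $\Sw(\Gamma)=K_0(\D_\ZZ(B\Gamma))$. It is the Grothendieck group of the $\ZZ\Gamma$-modules which are finitely generated over $\ZZ$. We call such a module a \emph{lattice} if it is torsion-free. A finite module is a quotient of a permutation lattice, so every element of $\Sw(\Gamma)$ is a difference of lattices. For $\gamma\in\Gamma$, let $\pp_\gamma\subset\Sw(\Gamma)$ be the prime ideal of the elements whose character vanishes at $\gamma$. The following goes back to Swan \cite{Sw}.

\begin{proposition}\label{swan}
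An element of $\Sw(\Gamma)$ with zero character has square zero.
\end{proposition}
\begin{proof}
Two lattices $M,M'$ with the same character have the same rational composition factors. Intersecting composition series with $M$ and $M'$, we see that $[M]-[M']$ is a sum of classes of finite modules. Hence it is a sum of classes of finite modules of prime exponent. For two such modules $N,N'$ we have $N\otimes N'\cong\mathrm{Tor}^\ZZ_1(N,N')$ as $\Gamma$-modules, so $[N]\cdot[N']=0$.
\end{proof}

\begin{definition}
A countable set $\V$ of objects of $\D_k(B)$ is \emph{exhaustive} if for every $g\in\pi$ there is $V\in\V$ with $\chi_V(g)=0$.
\end{definition}

Choose a sequence $V_1,V_2,\dots$ in $\V$ in which every element occurs infinitely often. For a $\D_k(B)$-module $\C$ and an additive invariant $\Phi$, we write $\Phi(\C)[\V^{-1}]$ for the colimit of the sequence $\Phi(\C)\to\Phi(\C)\to\cdots$ induced by the functors $V_j\otimes-$. Its homotopy groups are the localization of $\pi_*\Phi(\C)$ at the classes $[V]$, $V\in\V$. So it vanishes exactly when every element of $\pi_*\Phi(\C)$ is annihilated by a finite product of these classes.

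\subsection{The action on the free loop space} Let $\LL X$ denote the free loop space. There is an equivalence $\THH(\C_k(X))\simeq\THH(k)\otimes\Sigma^\infty\LL X_+$, which is natural in $X$ and compatible with products. The next result is a form of the character formula for local systems (cf.\ \cite{CCRY, LM}).

\begin{proposition}\label{thh}
Let $V\in\D_k(B)$. The endomorphism of
$$\THH(\C_k(B))\simeq\colim_{\LL B}\THH(k)$$
induced by $V\otimes-$ is the colimit of an endomorphism of the constant diagram, whose value at a loop $g$ is multiplication by $\chi_V(g)$. If $\V$ is exhaustive, then $\THH(\C_k(B))[\V^{-1}]=0$.
\end{proposition}
\begin{proof}
Define a $k$-linear functor $c\colon\C_k(B)\to\Perf(k)$ by $c(M)=\colim_B(V\otimes M)$. By the projection formula, $V\otimes-$ is the composite
$$\C_k(B)\xrightarrow{\Delta_!}\C_k(B\times B)\simeq\C_k(B)\otimes\C(B)\xrightarrow{c\otimes\mathrm{Id}}\Perf(k)\otimes\C(B)\simeq\C_k(B).$$
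On $\THH$, the first functor induces the diagonal of $\LL B$. The map $\THH(c)$ is $\THH(k)$-linear, so it is adjoint to a map $\LL B\to\Omega^\infty\THH(k)$, and the composite is pointwise multiplication by this map. The component of a loop $g$ corresponds to the trace of the automorphism $g$ of $k[\Omega B]$. The functor $c$ sends this automorphism to the monodromy of $V_b$, whose trace in $\pi_0\THH(k)=\ZZ$ is $\chi_V(g)$.

It follows that $\THH(\C_k(B))[\V^{-1}]$ is a colimit, over $g\in\LL B$, of the telescopes of $\THH(k)$ along the integers $\chi_{V_j}(g)$. For each $g$, infinitely many of these integers are zero.
\end{proof}

We will use the following classical calculation to show that our criteria are sharp. Let $\widetilde A_3(X)$ be the kernel of the split surjection $\pi_3A(X\times S^3)\to\pi_3A(X)$.

\begin{theorem}[Waldhausen \cite{Wa1}, Goodwillie \cite{Go2}]\label{derivative}
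The composite of the Dennis trace with evaluation of loops in $S^3$,
$$A(X\times S^3)\to\Sigma^\infty\LL X_+\otimes\Sigma^\infty\LL S^3_+\to\Sigma^\infty\LL X_+\otimes S^3,$$
induces an isomorphism $\widetilde A_3(X)\cong H_0(\LL X;\ZZ)$.
\end{theorem}
\begin{proof}
See \cite[Proposition 1.2]{Wa1} and \cite[Section 3]{Go2}. For path-connected $X$, the basis element $[g]$ corresponds, up to sign, to the class $1+gy\in\pi_2\mathrm{GL}_1(\Sph[\Omega X\times\Omega S^3])$, where $y$ generates $\pi_2\Omega S^3$.
\end{proof}

Since $\C(X\times S^3)\simeq\C(X)\otimes\C(S^3)$, this isomorphism is natural for all exact functors $\C(X)\to\C(Y)$. In particular, it is compatible with transfers.

\section{Localization in the $K$-theory of group rings}

\subsection{Recollections} A \emph{Farrell--Jones group} is a group which satisfies the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories. A group which maps with finite kernel to a Farrell--Jones group is again one \cite[Corollary 4.3]{BR}. The groups $\mathrm{GL}_r(\ZZ)$ are Farrell--Jones groups by Bartels--L\"uck--Reich--R\"uping \cite{BLRR}. Hence \emph{the automorphism group of any finitely generated abelian group is a Farrell--Jones group}.

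\begin{theorem}[Bartels--Reich \cite{BR}, Davis--Quinn--Reich \cite{DQR}]\label{FJ}
Let $\varphi\colon\pi\to\Gamma$ be a surjection onto a Farrell--Jones group. Then the assembly map
$$\colim_{\Gamma/H}K(\ZZ[\varphi^{-1}H])\longrightarrow K(\ZZ\pi)$$
is an equivalence. Here the colimit is taken over the category of orbits $\Gamma/H$ such that $H$ is finite or maps onto $\ZZ$ with finite kernel.
\end{theorem}
\begin{proof}
See \cite[Corollary 4.3]{BR} and \cite[Corollary 1.2, Remark 1.6]{DQR}.
\end{proof}

\subsection{Infinite cyclic monodromy} The following proposition is related to the continuity of the Witt vector action on Nil-groups \cite{St, We, Gr}. We give a direct proof by Weil reciprocity.

\begin{proposition}\label{cyclic}
Let $\varphi\colon\pi\to\ZZ$ be a homomorphism and let $x\in K_n(\ZZ\pi)$. There is an integer $N\geq 0$ such that $v^4x=0$ for all $v\in\bigcap_{|j|\le N}\pp_j\subset\Sw(\ZZ)$.
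\end{proposition}
\begin{proof}
Let $P=\mathbb{P}^1_\ZZ$, let $G=\mathrm{Spec}\,\ZZ[s^{\pm1}]\subset P$, and let $Y=\{0\}\sqcup\{\infty\}$ be the complement of $G$. For $U\subseteq P$ open and $D\subseteq U$ closed, we write
$$K^\pi(U\on D)=K\big(\Perf(\ZZ\pi)\otimes_\ZZ\Perf(U\on D)\big),$$
and $K^\pi(U)$ if $D=U$. These spectra satisfy localization and excision, and they are modules over $K(U)$. The projection $P\to\mathrm{Spec}\,\ZZ$ induces a pushforward map $r\colon K^\pi(P)\to K(\ZZ\pi)$.

Let $y\in K_n(\ZZ[\pi\times\ZZ])=K_n^\pi(G)$ be the image of $x$ under $(\mathrm{Id},-\varphi)$. A lattice $M$ for the group $\ZZ$ is a $\ZZ[s^{\pm1}]$-module. Its support $D\subset G$ is finite over $\ZZ$, hence closed in $P$. Induction along $(\mathrm{Id},-\varphi)$ followed by $M\otimes_{\ZZ[s^{\pm1}]}-$ is the functor $M\otimes_\ZZ-$ with the diagonal action. Therefore
\begin{equation}\label{pairing}
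[M]\cdot x=r([M]\cdot y),\qquad\text{where } [M]\cdot y\in K^\pi_n(G\on D)=K^\pi_n(P\on D).
\end{equation}

Let $Y_N\subset P$ be the subscheme $\mathrm{Spec}\,\ZZ[s]/(s^{N+1})\sqcup\mathrm{Spec}\,\ZZ[s^{-1}]/(s^{-N-1})$. Since $P$ is regular, $\Perf(P\on Y)$ is the bounded derived category of the coherent sheaves supported on $Y$ \cite[1.15]{Ke}. Hence it is the filtered colimit of the categories $D^b(\mathrm{Coh}\,Y_N)$. We may therefore choose $N$ so that the boundary $\partial y\in K^\pi_{n-1}(P\on Y)$ lifts to
$$K_{n-1}\big(\Perf(\ZZ\pi)\otimes_\ZZ D^b(\mathrm{Coh}\,Y_N)\big).$$
If $U$ is an open neighborhood of $Y$, then $K(U)$ acts on this $K$-theory through $K(Y_N)$. By the projection formula, $\{u\}\cdot\partial y=0$ for every unit $u$ on $U$ which restricts to $1$ on $Y_N$. Here $\{u\}\in K_1(U)$ is the class of $u$.

Now let $f,f'\in\ZZ[s]$ be monic polynomials of the same degree with constant terms $\pm1$, and let $D\subset G$ be the zero set of $ff'$. Suppose that the unit $u=f/f'$ on $P\setminus D$ restricts to $1$ on $Y_N$. Put
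$$w=[\ZZ[s]/f]-[\ZZ[s]/f']\in\Sw(\ZZ).$$
The boundary of $\{u\}\cdot y\in K^\pi_{n+1}(G\setminus D)$ lies in $K^\pi_n(P\on Y)\oplus K^\pi_n(P\on D)$. Restricting to $P\setminus D$, we find that its first component is $\pm\{u\}\cdot\partial y=0$. Restricting to $G$, we find that its second component is $\pm\partial\{u\}\cdot y=\pm w\cdot y$. A boundary maps to zero in $K^\pi_n(P)$, so $wx=0$ by \eqref{pairing}.

Finally, let $v=[M_0]-[M_1]$ lie in $\pp_j$ for $|j|\le N$. The lattices $M_0$ and $M_1$ have the same rank. We have $v^2=[M]-[M']$ for
$$M=M_0^{\otimes2}\oplus M_1^{\otimes2},\qquad M'=(M_0\otimes M_1)^{\oplus2}.$$
The automorphisms $\alpha,\alpha'$ by which $s$ acts on $M,M'$ both have determinant $1$, and $\tr(\alpha^j)=\tr(\alpha'^j)$ for $|j|\le N$. Let $f,f'$ be their characteristic polynomials. Then
$$\frac{f}{f'}=\frac{\det(1-s^{-1}\alpha)}{\det(1-s^{-1}\alpha')}=\frac{\det(1-s\alpha^{-1})}{\det(1-s\alpha'^{-1})}.$$
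By the identity $\det(1-t\alpha)=\exp(-\sum_{j\ge1}\tr(\alpha^j)t^j/j)$, this function restricts to $1$ on $Y_N$. So the associated class $w$ annihilates $x$. The class $v^2-w$ has zero character, and Proposition \ref{swan} gives $v^4x=(v^2-w)^2x=0$.
\end{proof}

\subsection{Finite-by-cyclic monodromy} The passage from $\ZZ$ to its extensions by finite groups is purely algebraic.

\begin{proposition}\label{primes}
Let $\psi\colon\Gamma\to\ZZ$ be a surjection with finite kernel. Let $\qq\subset\Sw(\Gamma)$ be a prime ideal whose preimage in $\Sw(\ZZ)$ contains $\pp_j$ for some $j\in\ZZ$. Then $\qq$ contains $\pp_\gamma$ for some $\gamma\in\Gamma$.
\end{proposition}
\begin{proof}
Let $R(\Gamma)$ be the ring of characters of elements of $\Sw(\Gamma)$. By Proposition \ref{swan}, we may regard $\qq$ as a prime ideal of $R(\Gamma)$. Choose a central element $z\in\Gamma$ with $d=\psi(z)>0$. The group $Q=\Gamma/\langle z\rangle$ is finite, and $\Gamma\cong Q\times_{\ZZ/d}\ZZ$.

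Let $\overline\ZZ$ be the ring of algebraic integers, let $U=\overline\ZZ{}^\times$, and let $R_{\mathbb C}(Q)$ be the complex character ring of $Q$. We send $\lambda\in U$ to the function $\lambda^{\psi}$ on $\Gamma$, and we define $\overline R$ to be the image of $R_{\mathbb C}(Q)\otimes\ZZ[U]$ in the ring of functions $\Gamma\to\overline\ZZ$. On an irreducible complex constituent of a lattice, $z$ acts by a scalar in $U$. We can write this scalar as $\lambda^d$, and then the constituent is the product of $\lambda^\psi$ with a representation of $Q$. Hence $R(\Gamma)\subseteq\overline R$.

The absolute Galois group of $\QQ$ acts on the group ring $\ZZ[U]$ with finite orbits. The ring of invariants is $R(\ZZ)$, since the orbit sum of $\lambda$ is the character of the lattice $\ZZ[\lambda]$. So $\ZZ[U]$ is integral over $R(\ZZ)$, and $\overline R$ is integral over $R(\Gamma)$. Consequently, there is a homomorphism $\theta\colon\overline R\to\kappa$ to an algebraically closed field such that $\ker\theta\cap R(\Gamma)=\qq$. We determine $\theta$ on the two tensor factors.

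Let $a\in\ZZ[U]$ lie in the kernel of the evaluation $\ZZ[U]\to\overline\ZZ$, $\lambda\mapsto\lambda^j$. Its Galois conjugates lie in this kernel too. So $a$ is a root of a monic polynomial whose other coefficients lie in $\pp_j$, and therefore $\theta(a)=0$. Thus the restriction of $\theta$ to $\ZZ[U]$ factors through a subring of $\overline\ZZ$. Extending it, we obtain $\iota\colon\overline\ZZ\to\kappa$ with
$$\theta(\lambda^\psi)=\iota(\lambda)^j\quad\text{for all }\lambda\in U.$$
The homomorphism $\iota\otimes\theta\colon\overline\ZZ\otimes R_{\mathbb C}(Q)\to\kappa$ extends to the ring of all class functions $Q\to\overline\ZZ$, because this ring is an integral extension. It is also a finite product of copies of $\overline\ZZ$. So there is $q\in Q$ with
$$\theta(\rho)=\iota(\rho(q))\quad\text{for all }\rho\in R_{\mathbb C}(Q).$$

Let $\zeta$ be a primitive $d$-th root of unity, and let $\bar q\in\ZZ/d$ be the image of $q$. The function $\zeta^\psi$ is a character of $Q$, so $\iota(\zeta)^{\bar q}=\iota(\zeta)^j$. Put $e=1$ if $\kappa$ has characteristic zero. Otherwise, let $e$ be the largest power of the characteristic which divides $d$. Then $\iota(\zeta)$ has order $d/e$, so $e\bar q\equiv ej$ modulo $d$, and $\gamma=(q^e,ej)$ is an element of $\Gamma$. The maps $a\mapsto\iota(a(\gamma))$ and $a\mapsto\theta(a)^e$ are ring homomorphisms $\overline R\to\kappa$. They agree on the functions $\lambda^\psi$. They agree on the characters of $Q$, because the eigenvalues of $q^e$ are the $e$-th powers of those of $q$. Hence they are equal, and $\pp_\gamma\subseteq\qq$.
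\end{proof}

\begin{theorem}\label{linear}
Let $\varphi\colon\pi\to\Gamma$ be a surjection onto a Farrell--Jones group, and let $\W$ be an exhaustive set of objects of $\D_\ZZ(B\Gamma)$. Then $K(\ZZ\pi)[\W^{-1}]=0$.
\end{theorem}
\begin{proof}
The diagram in Theorem \ref{FJ} is obtained by applying $K(\C_\ZZ(-))$ to the spaces $(\Gamma/H)_{h\pi}$ over $B\Gamma$. So tensoring with an object of $\W$ defines an endomorphism of this diagram, compatible with the assembly map. Colimits commute with each other, and $\W$ remains exhaustive after restriction to a subgroup. We may therefore assume that $\Gamma$ is finite or maps onto $\ZZ$ with finite kernel.

If $\Gamma$ is finite, then some product of classes from $\W$ has zero character, and Proposition \ref{swan} applies. In the second case, suppose that $x\in K_n(\ZZ\pi)$ is not annihilated by any such product. Then there is a prime ideal $\qq\subset\Sw(\Gamma)$ which contains the annihilator of $x$ and contains no class from $\W$. By Proposition \ref{cyclic}, its preimage in $\Sw(\ZZ)$ contains a finite intersection of ideals $\pp_j$, hence one of them. By Proposition \ref{primes}, $\qq$ contains some $\pp_\gamma$. But $\pp_\gamma$ contains a class from $\W$, which is a contradiction.
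\end{proof}

\section{The eigenvalues of the transfer}

\subsection{Preliminaries on trace methods} For a small stable $\infty$-category $\C$, we write $\HC(\C)$ and $\HC^-(\C)$ for the homotopy orbits and the homotopy fixed points of the circle action on $\THH(\C)\otimes\QQ$. There are maps
\begin{equation}\label{traces}
K\to\TC\qquad\text{and}\qquad K\otimes\QQ\to\HC^-\leftarrow\Sigma\HC
\end{equation}
which are natural for exact functors.

\begin{theorem}[Goodwillie \cite{Go1}, Dundas--Goodwillie--McCarthy \cite{DGM}]\label{DGM}
Let $R\to R'$ be a map of connective ring spectra which is an isomorphism on $\pi_0$. Then the maps \eqref{traces} induce equivalences on the relative terms for $\Perf(R)\to\Perf(R')$.
\end{theorem}
\begin{proof}
See \cite{Go1}, \cite[Chapter 7]{DGM}, and \cite[Section 3]{LT} for this formulation.
\end{proof}

\begin{theorem}[Clausen--Mathew--Morrow \cite{CMM}]\label{CMM}
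For every prime $\ell$, the functor $\TC/\ell$ preserves colimits of connective cyclotomic spectra.
\end{theorem}
\begin{proof}
See \cite[Theorem 2.7]{CMM}.
\end{proof}

\subsection{The main result} We first prove the localization theorem for $A$-theory.

\begin{theorem}\label{localization}
Let $\V$ be an exhaustive set of objects of $\D(B)$. Suppose that there is one homomorphism from $\pi$ to a Farrell--Jones group through which $\pi$ acts on $H_*(V_b;\ZZ)$ for all $V\in\V$. Then every element of $K_*(\C(B))$ is annihilated by a finite product of classes $[V]$ with $V\in\V$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the image of the given homomorphism. For $V\in\V$, consider the object $W=\bigoplus_i\Sigma^iH_i(V_b;\ZZ)$ of $\D_\ZZ(B\Gamma)$. It has the same character as $V$, so these objects form an exhaustive set $\W$. By the Postnikov filtration, $V\otimes\ZZ$ and the pullback of $W$ have the same class in $K_0(\D_\ZZ(B))$. Consider the functors
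$$\C(B)\longrightarrow\C_\ZZ(B)\longrightarrow\C_\ZZ(B\pi)$$
induced by $\Sph[\Omega B]\to\ZZ[\Omega B]\to\ZZ\pi$. The first commutes with the action of $\V$, and the second commutes with the action of $\W$. We claim that the induced maps
$$K(\C(B))[\V^{-1}]\to K(\C_\ZZ(B))[\V^{-1}],\qquad K(\C_\ZZ(B))[\W^{-1}]\to K(\ZZ\pi)[\W^{-1}]$$
are equivalences.

By Proposition \ref{thh}, the four corresponding localizations of $\THH$ vanish. Each of them is the colimit of a sequence of connective cyclotomic spectra. So the four localizations of $\TC/\ell$ vanish by Theorem \ref{CMM}. Those of $\HC$ vanish because homotopy orbits preserve colimits. By Theorem \ref{DGM}, the fibers of the two maps vanish rationally and modulo every prime. This proves the claim.

The two localizations of $K(\C_\ZZ(B))$ have the same homotopy groups, and we have $K(\ZZ\pi)[\W^{-1}]=0$ by Theorem \ref{linear}. Hence $K(\C(B))[\V^{-1}]=0$.
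\end{proof}

\begin{theorem}\label{main}
Let $p\colon E\to B$ be a fibration with homotopy finite fiber over a path-connected space. For every $x\in\pi_nA(B)$ there are $g_1,\dots,g_r\in\pi$ such that
$$(T-L(g_1))\cdots(T-L(g_r))\,x=0.$$
The same holds for the operator $T_{\Wh}$ on $\pi_n\Wh(B)$.
\end{theorem}
\begin{proof}
For each integer $m$ of the form $L(g)$, represent $[V_p]-m$ by the sum of $V_p$ and a constant wedge of spheres. These objects form an exhaustive set. The group $\pi$ acts on their homology through the automorphism group of $H_*(F;\ZZ)$, which is a Farrell--Jones group. So the first assertion follows from Theorem \ref{localization} and \eqref{projection}.

For the second, call an abelian group with an endomorphism \emph{good} if it satisfies the conclusion of the theorem. Good groups are closed under invariant subgroups, quotients and extensions. For a functor $\Phi$ from spaces over $B$ to spectra, consider the natural cofiber sequence defined by the assembly map,
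$$\Phi^\%(X)=\colim_{x\in X}\Phi(\{x\})\longrightarrow\Phi(X)\longrightarrow\overline\Phi(X).$$
Over a point, $T$ is multiplication by $\chi(F)=L(1)$ by additivity, and hence so is $T_{\Wh}$. Thus the telescope of $T-L(1)$ on $A^\%(B)$ is a colimit of zero spectra, and similarly for $\Wh^\%(B)$. So $\pi_*A^\%(B)$ and $\pi_*\Wh^\%(B)$ are good. By the first assertion, $\pi_*\overline A(B)$ is then good as well.

The assembly map of $X\mapsto\Sigma^\infty X_+$ is an equivalence. Hence the inclusion and the projection of \eqref{splitting} induce inverse equivalences between $\overline{\Wh}$ and $\overline A$. These identify $T_{\Wh}$ with $T$. So $\pi_*\overline{\Wh}(B)$ is good, and therefore $\pi_*\Wh(B)$ is good.
\end{proof}

\begin{remark}
Theorem \ref{localization} does not come from an identity in the ring $K_0(\D(B))$. Let $G=\ZZ/\ell\times\ZZ/\ell$ for a prime $\ell$, and consider the virtual $G$-set $\sum_H[G/H]-[G]-\ell$, where $H$ runs over the subgroups of order $\ell$. Its character is zero, so it acts locally nilpotently on $\pi_*A(BG)$. But it has $-\ell$ fixed points. By the Segal conjecture \cite{Ca}, its Euler characteristic in $\pi^0(BG_+)$ is not nilpotent, and so it is not nilpotent in $K_0(\D(BG))$.
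\end{remark}

\subsection{Splitting and descent} We now determine when $T$ is invertible.

\begin{theorem}\label{split}
For a subring $\Lambda\subseteq\QQ$, the following are equivalent:
\begin{itemize}
\item[(a)] $L(g)$ is a unit in $\Lambda$ for every $g\in\pi$.
\item[(b)] For every space $X$ over $B$, the operators $T$ and $T_{\Wh}$ are self-equivalences of $A(X)\otimes\Lambda$ and $\Wh(X)\otimes\Lambda$.
\item[(c)] $T$ is surjective on $\pi_3A(B\times S^3)\otimes\Lambda$.
\end{itemize}
If they hold, then $p^*\colon A(B)\to A(E)$ and $w_p\colon\Wh(B)\to\Wh(E)$ become split monomorphisms of spectra after tensoring with $\Lambda$.
\end{theorem}
\begin{proof}
Assume (a). To prove (b) we may take $X$ to be path-connected. The Lefschetz numbers of $p_X$ are among those of $p$. By Theorem \ref{main}, each homotopy class is annihilated by a polynomial in $T$, respectively $T_{\Wh}$, whose constant term is a unit in $\Lambda$. So these operators are bijective on homotopy groups. Clearly (b) implies (c).

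By Theorem \ref{derivative} and Proposition \ref{thh}, the group $\pi_3A(B\times S^3)$ contains $H_0(\LL B;\ZZ)$ as a direct summand, compatibly with $T$. On this summand we have $T[g]=L(g)[g]$. Hence (c) implies (a).
\end{proof}

\begin{example}
(1) If $\pi$ acts trivially on $H_*(F;\QQ)$ and $\chi(F)\neq0$, then (a) holds for $\Lambda=\ZZ[1/\chi(F)]$. If $F$ is rationally acyclic, it holds for $\Lambda=\ZZ$. For example, let $G$ be a compact Lie group, let $N$ be the normalizer of a maximal torus, and let $X$ be a $G$-space. Then $A(X_{hG})$ is a retract of $A(X_{hN})$.

(2) If $\ell$ is a prime which does not divide $\chi(F)$, and $\pi$ acts trivially on $H_*(F;\mathbb F_\ell)$, then (a) holds for $\Lambda=\ZZ_{(\ell)}$. So the transfer of any fibration with $\chi(F)\ne0$ splits rationally after passing to a finite cover of the base.
\end{example}

\begin{corollary}\label{descent}
Suppose that all $L(g)$ are units in $\Lambda$, and let $E_n=E\times_B\dots\times_BE$ with $n+1$ factors. Then the map $\colim_{[n]\in\Delta^{\mathrm{op}}}A(E_n)\otimes\Lambda\to A(B)\otimes\Lambda$ is an equivalence.
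\end{corollary}
\begin{proof}
Let $\Phi(X)$ be the cofiber of this map after base change to $X\to B$. By Theorem \ref{split}(b) and naturality, the composite $\Phi(B)\to\Phi(E)\to\Phi(B)$ of transfer and projection is an equivalence. But $\Phi(E)=0$, since the augmented simplicial space $E\times_BE_\bullet\to E$ has an extra degeneracy.
\end{proof}

\begin{corollary}\label{bundles}
Suppose that $L(g)=\pm1$ for all $g$. Let $q\colon B\to Z$ be a fibration with homotopy finite fibers over a finite complex. If $qp\colon E\to Z$ is fiber homotopy equivalent to a bundle of compact topological manifolds, then so is $q$.
\end{corollary}
\begin{proof}
The constant objects $\Sph\in\C(B_z)$ define a section of the family of spectra $z\mapsto A(B_z)$. Let $o(q)$ be the class of the induced section of $z\mapsto\overline A(B_z)$. By the topological index theorem and its converse \cite{DWW}, $q$ is fiber homotopy equivalent to a bundle of compact topological manifolds if and only if $o(q)=0$. Since $p^*\Sph=\Sph$, we have $T\,o(q)=p_*\,o(qp)=0$. By Theorem \ref{split}, $T$ is a natural self-equivalence of $A$ on spaces over $B$, and hence also of $\overline A$. So $o(q)=0$.
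\end{proof}

\section{Nielsen numbers and injectivity}

\subsection{Recollections} We refer to \cite{Ji} for the fixed point theory used here. Let $F$ be a connected finite complex and let $h\colon F\to F$ be a homotopy equivalence. The fixed points of $h$ fall into classes indexed by the twisted conjugacy classes of $\pi_1F$. The \emph{Reidemeister trace} $R(h)$ is the formal sum of these classes, weighted by their fixed point indices. The \emph{Nielsen number} $N(h)$ is the number of its non-zero coefficients, and $L(h)$ is their sum. If $F$ is a compact manifold of dimension at least $3$, then $N(h)=0$ exactly when $h$ is homotopic to a map without fixed points.

Let $H\subseteq\pi_1F$ be a characteristic subgroup of finite index with quotient $Q$. We write $R_H(h)$ for the image of $R(h)$ in the free abelian group on the twisted conjugacy classes of $Q$. Let $\widetilde F\to F$ be the corresponding covering, and let $\tilde h$ be a lift of $h$. For $a\in Q$, the fixed points of $a\tilde h$ lie over the fixed points of $h$ which belong to the class of $a$. Each of the latter has $c(a)$ preimages, where $c(a)>0$ is the order of the twisted centralizer of $a$. Hence
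\begin{equation}\label{lifts}
L(a\tilde h)=c(a)\cdot\big(\text{coefficient of }[a]\text{ in }R_H(h)\big).
\end{equation}

\subsection{A sum of squares} The covering $\widetilde F$ need not extend over $E$, and the numbers \eqref{lifts} may cancel each other. The next construction deals with both problems. Let $\Pi_H(F)$ be the quotient of the fundamental groupoid of $F$ by $H$, and form the homotopy pullback
$$F_H=F\times_{\Pi_H(F)}F\simeq(\widetilde F\times\widetilde F)/Q.$$
Since $H$ is characteristic, this is functorial for unbased homotopy equivalences of $F$. Applying it fiberwise to $p$, we obtain a fibration $p_H\colon E_H\to B$ with homotopy finite fiber $F_H$. The first projection factors it as $E_H\to E\xrightarrow{p}B$, where $E_H\to E$ has the homotopy finite fiber $\widetilde F$.

\begin{proposition}\label{squares}
Let $h$ be the monodromy of $p$ along $g\in\pi$. The Lefschetz number of $p_H$ at $g$ is non-zero if and only if $R_H(h)\neq0$.
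\end{proposition}
\begin{proof}
The monodromy of $p_H$ is induced by $\tilde h\times\tilde h$, and $H_*(F_H;\QQ)$ is the image of the averaging operator on $H_*(\widetilde F\times\widetilde F;\QQ)$. So the Lefschetz number is
$$\frac1{|Q|}\sum_{a\in Q}L(a\tilde h\times a\tilde h)=\frac1{|Q|}\sum_{a\in Q}L(a\tilde h)^2,$$
and the result follows from \eqref{lifts}.
\end{proof}

\begin{theorem}\label{nielsen}
Suppose that the fiber $F$ of $p$ is path-connected and that one of the following holds:
\begin{itemize}
\item[(i)] $\pi_1F$ is finite.
\item[(ii)] The monodromy $\pi\to\pi_0\mathrm{Aut}^{\mathrm h}(F)$ factors through a Farrell--Jones group, and the mapping tori of the monodromy maps have conjugacy separable fundamental groups.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(a)] Every monodromy map of $p$ has non-zero Nielsen number.
\item[(b)] For every space $X$ over $B$, the transfer $\pi_*A(X)\otimes\QQ\to\pi_*A(E_X)\otimes\QQ$ is injective.
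\item[(c)] The transfer $\pi_3A(B\times S^3)\otimes\QQ\to\pi_3A(E\times S^3)\otimes\QQ$ is injective.
\end{itemize}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). The assumptions are preserved by base change to a path-connected space, so we may take $X=B$. In case (i), let $\mathcal H$ consist of the trivial subgroup. In case (ii), let $\mathcal H$ be the countable set of characteristic subgroups of finite index in $\pi_1F$.

For each monodromy map $h$ there is $H\in\mathcal H$ with $R_H(h)\ne0$. This is clear in case (i). In case (ii), the twisted conjugacy classes are the conjugacy classes of $\pi_1F\rtimes\ZZ$ which lie over $1\in\ZZ$. Some finite quotient of this group separates the finitely many classes which occur in $R(h)$. Since $\pi_1F$ is finitely generated, the kernel contains some $H\in\mathcal H$, and this $H$ will do.

By Proposition \ref{squares}, the classes $[V_{p_H}]-m$, for $H\in\mathcal H$ and non-zero integers $m$, are therefore represented by an exhaustive set. The group $\pi$ acts on the homology of all the $F_H$ through one Farrell--Jones group. In case (i) this is because there is only one $H$, and in case (ii) it follows from the functoriality of $F_H$. So Theorem \ref{localization} applies.

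Let $x\in\pi_nA(B)\otimes\QQ$ satisfy $p^*x=0$. The transfer of $p_H$ factors through $p^*$, so $[V_{p_H}]\cdot x=0$ for all $H$. By Theorem \ref{localization}, there are subgroups $H_i\in\mathcal H$ and non-zero integers $m_i$ such that
$$0=\prod_i\big([V_{p_{H_i}}]-m_i\big)\cdot x=\prod_i(-m_i)\cdot x.$$
Hence $x=0$.

The implication (b)$\Rightarrow$(c) is clear. For (c)$\Rightarrow$(a), note that the $\THH$ transfer $H_0(\LL B)\to H_0(\LL E)$ sends $[g]$ to the image of the Reidemeister trace of the monodromy along $g$ (cf.\ \cite[Theorem 1.10]{LM}). Indeed, $p^*$ takes the free module $\Sph[\Omega B]$ to a module whose linearization is the cellular chain complex of $F$ with coefficients in $\ZZ[\pi_1E]$, and it takes the automorphism $g$ to the monodromy. So if the Nielsen number vanishes, then $[g]$ lies in the kernel. By Theorem \ref{derivative}, this contradicts (c).
\end{proof}

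\begin{example}
(1) Condition (ii) holds for every oriented bundle of closed connected surfaces, over any base. Indeed, mapping class groups are Farrell--Jones groups \cite{BB}, and fundamental groups of closed orientable $3$-manifolds are conjugacy separable \cite{HWZ}. It also holds if $\pi$ is a Farrell--Jones group and $\pi_1F$ is virtually polycyclic \cite{Fo} or free \cite{DHKT}.

(2) Let $F=\mathbb{RP}^2\vee S^2$, with $\pi_1F=\{1,\tau\}$, and let $\sigma\in\pi_2F$ be the inclusion of $S^2$. Let $h$ be the identity on $\mathbb{RP}^2$ and $-\tau\sigma$ on $S^2$. Then $h^2\simeq\mathrm{Id}$, $R(\mathrm{Id})=2[1]$ and $R(h)=[1]-[\tau]$. Consider the fibration over $S^1\times S^3$ pulled back from the mapping torus of $h$. Its transfer is rationally injective in all degrees. But $L(h)=0$, so $T$ has a kernel of infinite rank in degree $3$.
\end{example}

\section{Final Remarks}

\subsection{A decomposition preserved by transfers} By (B) and (C), neither summand of Waldhausen's splitting is preserved by all transfer maps. Theorem \ref{main} supplies rational decompositions which are. For every space $X$ over $B$, the group $\pi_nA(X)\otimes\QQ$ is the direct sum of the generalized eigenspaces of $T$, indexed by the Lefschetz numbers of $p$. Maps over $B$, and transfers of fibrations between spaces over $B$, commute with $V_p\otimes-$. So they respect this decomposition.

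\subsection{Further questions} Our answer to \eqref{question} determines the eigenvalues of $T$, but not its nilpotent part. We also leave the following two questions open.
\begin{itemize}
\item[(1)] Does Theorem \ref{nielsen} hold without the assumptions (i) or (ii)?
\item[(2)] If $B$ is a finite complex, is every element of $K_0(\D(B))$ with zero character nilpotent?
\end{itemize}
In Question (1), only the implication (a)$\Rightarrow$(b) is in doubt. Our proof needs finite covers of $F$ to separate the fixed point classes, so a different idea is required when $\pi_1F$ has few finite quotients. A positive answer to Question (2) would show that a fibration over a finite complex with rationally acyclic fiber has a split injective transfer in every additive invariant.

\end{document}
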